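\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\nil}{nil}

\title[Cone length and LS-category: the optimal dimension]{Cone length and Lusternik-Schnirelmann category of rational spaces: the optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

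\begin{document}

\begin{abstract}
The cone-length of a space equals its LS-category or exceeds it by one. Lemaire and Sigrist conjectured that the second case never occurs for rational spaces. Dupont found a counterexample of category 3, and Parent and Tanr\'e found one of category $k$ for each $k\geq 3$. We determine the exact range in which the conjecture fails: there is a $(p-1)$-connected rational space of dimension $N$, LS-category $k$ and cone-length $k+1$ if, and only if, $k\geq 3$ and $N\geq (2k+1)p-2$. In particular, the smallest counterexample has dimension 12. Our examples are rationalizations of finite complexes with the same two invariants. They show that the Clapp-Puppe bound for the equality of category and strong category is optimal for all $k\geq 3$ and $p\geq 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and recalls}

\begin{quote}
We define the two invariants, review what is known about the gap between them, and state our result. A general reference is \cite{CLOT}.
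\end{quote}

Spaces are pointed and have the homotopy type of a connected CW complex.

\begin{definition}
The \emph{LS-category} $\cat X$ is the least $k$ for which $X$ is the union of $k+1$ open sets whose inclusions in $X$ are null-homotopic.
\end{definition}

\begin{definition}
The \emph{cone-length} $\cl X$ is the least $k$ for which the homotopy type of $X$ can be reached from a point by attaching $k$ cones, one after the other.
\end{definition}

The cone-length coincides with the strong category \cite{Ganea}, and it stays close to the LS-category.

\begin{proposition}[\cite{Takens}]\label{prop:takens}
Every space $X$ satisfies $\cat X\leq \cl X\leq \cat X+1$.
\end{proposition}

The two invariants agree when the dimension is small compared with the connectivity. Let $X$ be a $(p-1)$-connected complex of LS-category $k$, with $p\geq 2$. T.~Ganea \cite{Ganea} proved that $\cl X=k$ if $\dim X\leq (k+2)p-3$. M.~Clapp and D.~Puppe \cite{CP} extended this to
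\begin{equation}\label{eq:CP}
\dim X\leq (2k+1)p-3.
\end{equation}
In the other direction, D.~Stanley \cite{Stanley} used torsion in homotopy groups to build, for each $k\geq 1$, a space of LS-category $k$ and cone-length $k+1$.

\medskip
In this paper, a \emph{rational space} is a simply connected space whose homotopy groups are finite dimensional rational vector spaces. Its \emph{dimension} is the top degree of its rational homology. Its cone-length is taken among rational spaces, as in \cite{Cornea}, where the various possible definitions are shown to agree.

J.-M.~Lemaire and F.~Sigrist \cite{LS} conjectured that $\cl X=\cat X$ for every rational space. This holds in category 1, where $X$ is a wedge of rational spheres, and in category 2, by a theorem of Y.~F\'elix and J.-C.~Thomas \cite{FT}. N.~Dupont \cite{Dupont} disproved the conjecture in category 3. Recently, P.-E.~Parent and D.~Tanr\'e \cite{PT} extended his construction to every $k\geq 3$. Their space of LS-category $k$ and cone-length $k+1$ is 3-connected and has dimension $8k+5$. The case $k=3$, of dimension 29, is Dupont's example.

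We find all the values of category, connectivity and dimension for which a counterexample exists.

\begin{maintheorem}
Let $k\geq 1$, $p\geq 2$ and $N$ be integers. The following are equivalent.
\begin{enumerate}[\rm (1)]
\item There is a $(p-1)$-connected rational space $X$ of dimension $N$ with
$$\cat X=k\quad\text{and}\quad \cl X=k+1.$$
\item $k\geq 3$ and $N\geq (2k+1)p-2$.
\end{enumerate}
When they hold, $X$ can be chosen to be the rationalization of a finite $(p-1)$-connected CW complex $K$ of dimension $N$ with $\cat K=k$ and $\cl K=k+1$.
\end{maintheorem}

For the connectivity of \cite{PT}, namely $p=4$, the optimal dimension is thus $8k+2$. The case $p=2$ gives the first assertion below.

\begin{corollary}
\begin{enumerate}[\rm (i)]
\item For $k\geq 3$, the least dimension of a rational space of LS-category $k$ and cone-length $k+1$ is $4k$. The Lemaire-Sigrist conjecture is true up to dimension $11$ and false in every dimension $\geq 12$.
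\item For all $k\geq 3$ and $p\geq 2$, the bound \eqref{eq:CP} is optimal, both for finite complexes and for rational spaces.
\end{enumerate}
\end{corollary}

We do not address the optimality of \eqref{eq:CP} for $k\leq 2$, where an example would have to involve torsion.

\medskip
The new parts of the Main Theorem are the implication $(2)\Rightarrow(1)$ and the last assertion. The implication $(1)\Rightarrow(2)$ combines \cite{FT} with the rational form of the Clapp-Puppe theorem. As in \cite{Dupont,PT}, we bound the LS-category by wedging with one sphere. The examples and the lower bound on cone-length are of a different kind. We use finite dimensional commutative models instead of Lie models, and the obstruction is a divisibility property in the cohomology algebra.

Section~\ref{sec:models} collects the facts on models that we need. Section~\ref{sec:range} gives a short proof of the rational Clapp-Puppe theorem. The examples are built in Section~\ref{sec:construction}, and their cone-length is determined in Section~\ref{sec:nonexistence}. In Section~\ref{sec:finite}, we pass to finite complexes and prove the Main Theorem.

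\medskip
{\sc Notation:}
A cdga is a non-negatively graded commutative differential algebra over $\Q$, with differential of degree $+1$. We write $|a|$ for the degree of $a$, $E^+$ for the ideal of positive degree elements of a cdga $E$, and $\Lambda V$ for the free graded commutative algebra on $V$. In a wedge with a rational space, $S^m$ is the rational sphere. Remark~\ref{rem:recap} lists the elements used in the construction.

\section{Commutative models of spaces}\label{sec:models}

\begin{quote}
We recall how both invariants are read on a cdga. The background on Sullivan's theory \cite{Sullivan} can be found in \cite[Sections 12, 14, 17, 28 and 29]{FHT}.
\end{quote}

A \emph{model} of a space $X$ is a cdga $E$ with $E^0=\Q$ that is linked to the algebra of polynomial forms on $X$ by a chain of quasi-isomorphisms. Every finite dimensional cdga $A$ with $A^0=\Q$ and $A^1=0$ is a model of a rational space $X$. For $m\geq 2$, a model of $X\vee S^m$ is then
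\begin{equation}\label{eq:wedge}
A\oplus \Q s,\qquad |s|=m,\quad ds=0,\quad s^2=0,\quad s\cdot A^+=0.
\end{equation}

\begin{definition}
The \emph{product length} $\nil E$ of a cdga $E$ is the least $k$ such that $(E^+)^{k+1}=0$.
\end{definition}

\begin{theorem}[Cornea \cite{Cornea}; see also {\cite[Sections 28 and 29]{FHT}}]\label{thm:cornea}
A rational space $X$ satisfies $\cl X\leq k$ if, and only if, it has a model $E$ with $\nil E\leq k$. If $X$ is the rationalization of a simply connected complex $K$, then $\cl X\leq \cl K$.
\end{theorem}

\begin{theorem}[F\'elix-Halperin \cite{FH}]\label{thm:FH}
Let $\Lambda V$ be the minimal Sullivan model of a rational space $X$. Factor the projection onto $\Lambda V/\Lambda^{>k}V$ as
$$\Lambda V\xrightarrow{\ \iota\ }\Lambda V\otimes\Lambda W\xrightarrow{\ \simeq\ }\Lambda V/\Lambda^{>k}V,$$
with $\iota$ a relative Sullivan algebra. Then $\cat X\leq k$ if, and only if, there is a cdga map $\rho\colon \Lambda V\otimes\Lambda W\to\Lambda V$ with $\rho\iota=\mathrm{id}$.
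\end{theorem}

The following standard lemma lets us compare two models element by element.

\begin{lemma}\label{lem:lift}
Let $A$ and $E$ be models of the same rational space, with $A^1=0$. There exist a cdga $M$ with $M^0=\Q$ and quasi-isomorphisms
$$A\xleftarrow{\ \varphi\ }M\xrightarrow{\ \psi\ }E$$
with the following property. If $\mu\in A$, and $\nu\in M$ is a cocycle with $\varphi(\nu)=d\mu$, then there is $\hat\mu\in M$ with $\varphi(\hat\mu)=\mu$ and $d\hat\mu=\nu$.
\end{lemma}

\begin{proof}
The minimal model $\Lambda V$ maps by quasi-isomorphisms to $A$ and to $E$. Set $M=\Lambda V\otimes\Lambda(U\oplus dU)$, where $U$ is a copy of $A^+$. Extend the first map by the identity $U\to A^+$ and the second one by zero. Then $\varphi$ is a surjective quasi-isomorphism, so $\ker\varphi$ is acyclic. If $\mu'$ is any lift of $\mu$, the cocycle $d\mu'-\nu\in\ker\varphi$ equals $d\kappa$ with $\kappa\in\ker\varphi$. Take $\hat\mu=\mu'-\kappa$.
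\end{proof}

\section{Dimensions in which the two invariants agree}\label{sec:range}

\begin{quote}
This section proves the rational form of the theorem of Clapp and Puppe \cite{CP}. The proof indicates what an extremal example has to contain.
\end{quote}

\begin{proposition}\label{prop:range}
Let $k\geq 1$ and $p\geq 2$. If $X$ is a $(p-1)$-connected rational space with $\cat X\leq k$ and $\dim X\leq (2k+1)p-3$, then $\cl X\leq k$.
\end{proposition}

\begin{proof}
We use the notation of Theorem~\ref{thm:FH} and set $T=\Lambda V/\Lambda^{>k}V$. As $V=V^{\geq p}$, the ideal $\Lambda^{>k}V$ lies in degrees $\geq (k+1)p$. Hence $H^i(\iota)$, and therefore $H^i(\rho)$, is an isomorphism for $i\leq (k+1)p-2$. So $\rho$ has a relative Sullivan model
$$\Lambda V\otimes\Lambda W\longrightarrow \Lambda V\otimes\Lambda W\otimes\Lambda Z\xrightarrow{\ \simeq\ }\Lambda V,$$
with $Z$ concentrated in degrees $\geq (k+1)p-2\geq p$. Push it out along the quasi-isomorphism $\Lambda V\otimes\Lambda W\to T$. By \cite[Lemma 14.2]{FHT}, the resulting cdga $E=T\otimes\Lambda Z$ is a model of $X$.

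Since $(T^+)^{k+1}=0$, a nonzero product of $k+1$ monomials of $E^+$ involves an element of $Z$. Its degree is thus at least
$$(k+1)p-2+kp=(2k+1)p-2.$$
Set $r=(2k+1)p-3$. Let $I$ be the sum of $E^{>r}$ and of a complement of the cocycles in $E^r$. This is a differential ideal, it contains $(E^+)^{k+1}$, and it is acyclic because $H^{>r}(E)=0$. So $E/I$ is a model of product length at most $k$, and Theorem~\ref{thm:cornea} applies.
\end{proof}

In dimension $(2k+1)p-2$, the argument fails only because of products of an element of degree $(k+1)p-2$ with $k$ elements of degree $p$. Our example is built around one such product, $ya_1\cdots a_k$.

\section{Construction of the cdga $A_{k,p}$ for $k\geq 3$}\label{sec:construction}

\begin{quote}
We define the examples and compute their LS-category. The integers $k\geq 3$ and $p\geq 2$ are fixed in this section and the next one, and we set $n=(k+1)p-1$.
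\end{quote}

{\sc Construction:}
Consider the free graded commutative algebra on the letters
$$a_1,\dots,a_k,\ b_1,\dots,b_k,\ c\quad\text{of degree }p,\qquad u\quad\text{of degree }kp-1,\qquad y\quad\text{of degree }n-1.$$
Write $b=b_1\cdots b_k$. Let $d$ be the derivation of degree $+1$ that vanishes on the letters of degree $p$ and satisfies
$$du=b,\qquad dy=cu.$$
We consider monomials up to sign, and call a monomial \emph{admissible} if it divides one of
\begin{equation}\label{eq:three}
cb,\qquad cua_1,\qquad ya_1\cdots a_k.
\end{equation}
The non-admissible monomials span an ideal. Let $D$ be the quotient by this ideal; the admissible monomials form a basis of $D$.

\begin{lemma}\label{lem:table}
The derivation $d$ passes to $D$. It vanishes on all the admissible monomials except the following four:
\begin{equation}\label{eq:table}
du=b,\qquad d(cu)=(-1)^p\,cb,\qquad dy=cu,\qquad d(ya_1)=cua_1.
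\end{equation}
\end{lemma}

\begin{proof}
For a monomial $\mu$, the element $d\mu$ is a linear combination of $(\mu/u)\,b$, if $u$ divides $\mu$, and of $(\mu/y)\,cu$, if $y$ divides $\mu$. If $(\mu/u)\,b$ is admissible, it divides $cb$, so $\mu$ is $u$ or $cu$. If $(\mu/y)\,cu$ is admissible, it divides $cua_1$, so $\mu$ is $y$ or $ya_1$. These four monomials are admissible, and both assertions follow.
\end{proof}

By \eqref{eq:table}, we have $d^2y=(-1)^pcb$, and $d^2$ vanishes on the other admissible monomials. We obtain a cdga by discarding $y$, or $cb$, or both. More precisely, the admissible monomials other than $y$ span a subalgebra of $D$ that is stable under $d$, and $\Q\,cb$ is an ideal on which $d$ vanishes. We set
$$A=A_{k,p}=\operatorname{span}\{\text{admissible monomials}\neq y\},\qquad B=A/\Q\,cb,\qquad C=D/\Q\,cb.$$
Note that $A$ contains $ya_1,\dots,ya_k$, although it does not contain $y$. These three cdga's are linked by a projection and an inclusion,
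\begin{equation}\label{eq:ABC}
A\longrightarrow B\longrightarrow C.
\end{equation}

Let $X_{k,p}$ be the rational space of model $A$. It is $(p-1)$-connected. The monomial of highest degree in $A$ is $ya_1\cdots a_k$, which is a cocycle and not a coboundary by \eqref{eq:table}. Therefore
\begin{equation}\label{eq:dim}
\dim X_{k,p}=(2k+1)p-2.
\end{equation}

\begin{proposition}\label{prop:cat}
We have $\nil A\leq k+1$ and $\nil B\leq k$, and $B$ is a model of $X_{k,p}\vee S^n$.
\end{proposition}

\begin{proof}
Since $k\geq 3$, the monomial $cua_1$ has at most $k$ letters. So the only admissible monomials with more than $k$ letters are $cb$ and $ya_1\cdots a_k$, and they have $k+1$ letters. This gives $\nil A\leq k+1$. The first of them is zero in $B$. A factorization of the second into $k+1$ non-constant monomials has $y$ as a factor, and $y\notin B$. Thus $\nil B\leq k$.

Let $R$ be the span of the admissible monomials other than $y$, $cu$ and $cb$. By \eqref{eq:table}, we have direct sums of complexes
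$$A=R\oplus\Q\{cu,cb\},\qquad C=R\oplus\Q\{y,cu\},$$
whose second summands are acyclic. The composite \eqref{eq:ABC} is the identity on $R$, so it is a quasi-isomorphism. Hence the cdga $C\oplus\Q s$ of \eqref{eq:wedge}, with $|s|=n$, is a model of $X_{k,p}\vee S^n$.

Define $\widetilde B=A\oplus\Q\tau$ by $|\tau|=n$, $\tau\cdot\widetilde B^+=0$ and $d\tau=(-1)^pcb$. This is a cdga because $cb\cdot A^+=0$. The quotient map $\widetilde B\to B$ has the acyclic kernel $\Q\{\tau,cb\}$. On the other hand, \eqref{eq:ABC} extends to a cdga map $\widetilde B\to C\oplus\Q s$ with $\tau\mapsto s$. As a complex, $\widetilde B=A\oplus\Q(\tau-cu)$, and the cocycle $\tau-cu$ is sent to $s-dy$. So this map is also a quasi-isomorphism.
\end{proof}

The rational part of the Main Theorem rests on the next statement.

\begin{theorem}\label{thm:example}
The space $X=X_{k,p}$ satisfies $\cat X=k$ and $\cl X=k+1$. Moreover, for every $m\geq 2$, we have $\cat(X\vee S^m)=k$ and
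$$\cl(X\vee S^m)=\begin{cases}k&\text{if }m=(k+1)p-1,\\ k+1&\text{otherwise.}\end{cases}$$
\end{theorem}

Proposition~\ref{prop:cat} and Theorem~\ref{thm:cornea} give $\cat X\leq\cat(X\vee S^n)\leq\cl(X\vee S^n)\leq k$. The class $[a_1]\cdots[a_k]$ is nonzero in $H(A)$, so $\cat X=k$. It follows that $\cat(X\vee S^m)=k$ for all $m$, and that $\cl(X\vee S^n)=k$. The cone-lengths of $X$ and $X\vee S^m$ are at most $k+1$ because $\nil A\leq k+1$. It remains to prove the lower bounds.

\section{Non-existence of models of product length $k$}\label{sec:nonexistence}

\begin{quote}
We finish the proof of Theorem~\ref{thm:example}. A model of product length $k$ would force the class of $ya_1\cdots a_k$ to be divisible by that of $a_2\cdots a_k$, and it is not.
\end{quote}

In this section, $A'$ denotes either $A$ or the cdga $A\oplus\Q s$ of \eqref{eq:wedge} with $|s|\neq n$.

\begin{lemma}\label{lem:cohomology}
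The cohomology of $A'$ has the following properties.
\begin{enumerate}[\rm (a)]
\item $H^n(A')$ is spanned by $[ua_1]$.
\item There is no $\xi\in H^{n+p-1}(A')$ with $\xi\cdot[a_2\cdots a_k]=[ya_1\cdots a_k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Modulo $p$, the degree of an admissible monomial is $-1$ if it contains $u$, it is $-2$ if it contains $y$, and it is $0$ otherwise. Since $p\geq 2$ and $n\equiv-1$, the monomials of degree $n$ contain $u$. They are $cu$ and $ua_1$. By \eqref{eq:table}, the cocycles of degree $n$ are the multiples of $ua_1$.

(b) An admissible monomial whose product with $a_2\cdots a_k$ is nonzero divides $ya_1$. In degree $n+p-1$, it can only be $ya_1$ itself. By \eqref{eq:table}, the coefficient of $ya_1$ in a cocycle is zero. Also $s\,a_2\cdots a_k=0$. Hence $H^{n+p-1}(A')\cdot[a_2\cdots a_k]=0$, whereas $[ya_1\cdots a_k]\neq 0$.
\end{proof}

\begin{proposition}\label{prop:nomodel}
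The rational space of model $A'$ has no model $E$ with $\nil E\leq k$.
\end{proposition}

\begin{proof}
Suppose that $E$ exists, and take $A'\xleftarrow{\varphi}M\xrightarrow{\psi}E$ as in Lemma~\ref{lem:lift}.

\medskip
$\bullet$ \emph{Two cocycles of $M$.}
By Lemma~\ref{lem:lift}, we can lift $a_i$, $b_i$, $c$ to cocycles $\hat a_i$, $\hat b_i$, $\hat c$, and lift $u$ to an element $\hat u$ with $d\hat u=\hat b_1\cdots\hat b_k$. The products $b_ka_1$, $ca_2$ and $a_1^2$ are zero in $A'$. So the same lemma, with $\mu=0$, provides $e,f,g\in\ker\varphi$ of degree $2p-1$ such that
$$de=\hat b_k\hat a_1,\qquad df=\hat c\,\hat a_2,\qquad dg=\hat a_1^2.$$
The element
\begin{equation}\label{eq:omega}
\omega=\hat u\,\hat a_1-(-1)^{(k-1)p}\,\hat b_1\cdots\hat b_{k-1}\,e
\end{equation}
is a cocycle of degree $n$. It lies in $(M^+)^2$, and $\varphi(\omega)=ua_1$. Since $\varphi(\hat c\,\omega)=cua_1=d(ya_1)$, there is $x\in M$ with
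$$\varphi(x)=ya_1,\qquad dx=\hat c\,\omega.$$
Now set
\begin{equation}\label{eq:Theta}
\Theta=x\,\hat a_2\cdots\hat a_k-(-1)^{np}\,f\,\omega\,\hat a_3\cdots\hat a_k.
\end{equation}
From $\hat a_2\,\omega=(-1)^{np}\omega\,\hat a_2$ we get $d\Theta=0$. From $\varphi(f)=0$ we get $\varphi(\Theta)=ya_1\cdots a_k$.

\medskip
$\bullet$ \emph{Their images in $E$.}
We denote images under $\psi$ by a bar, writing $\ov a_i=\psi(\hat a_i)$, $\ov x=\psi(x)$, and so on. In $E$, every product of $k+1$ elements of positive degree is zero. The last term of \eqref{eq:omega} lies in $(M^+)^k$, and the last term of \eqref{eq:Theta} lies in $M^+\cdot(M^+)^2\cdot(M^+)^{k-2}=(M^+)^{k+1}$. Therefore
\begin{equation}\label{eq:inE}
\ov c\,\ov\omega=\ov c\,\ov u\,\ov a_1,\qquad
\ov\omega\,\ov a_1=\ov u\,\ov a_1^2,\qquad
\ov\Theta=\ov x\,\ov a_2\cdots\ov a_k.
\end{equation}
Since $E^+\cdot\ov b_1\cdots\ov b_k=0$, we also have
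\begin{equation}\label{eq:inE2}
d(\ov c\,\ov u)=0,\qquad d(\ov g\,\ov u)=\ov a_1^2\,\ov u=\ov\omega\,\ov a_1.
\end{equation}

\medskip
$\bullet$ \emph{The contradiction.}
By Lemma~\ref{lem:cohomology}(a), $H^n(E)$ is spanned by $[\ov\omega]$. As $\ov c\,\ov u$ is a cocycle of degree $n$, there exist $\lambda\in\Q$ and $t\in E^{n-1}$ with
$$\ov c\,\ov u=\lambda\,\ov\omega+dt.$$
Using \eqref{eq:inE} and \eqref{eq:inE2}, we obtain
$$d\ov x=\ov c\,\ov u\,\ov a_1=\lambda\,\ov\omega\,\ov a_1+(dt)\,\ov a_1=d\bigl(\lambda\,\ov g\,\ov u+t\,\ov a_1\bigr).$$
So $\zeta=\ov x-\lambda\,\ov g\,\ov u-t\,\ov a_1$ is a cocycle of degree $n+p-1$. The elements $\ov g\,\ov u$ and $t\,\ov a_1$ belong to $(E^+)^2$, so their products with $\ov a_2\cdots\ov a_k$ vanish. Thus
$$\zeta\,\ov a_2\cdots\ov a_k=\ov x\,\ov a_2\cdots\ov a_k=\ov\Theta.$$
The algebra isomorphism $H(\varphi)H(\psi)^{-1}$ sends $[\zeta]$ to a class $\xi\in H^{n+p-1}(A')$ with $\xi\cdot[a_2\cdots a_k]=[ya_1\cdots a_k]$. This contradicts Lemma~\ref{lem:cohomology}(b).
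\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Proposition~\ref{prop:nomodel} and Theorem~\ref{thm:cornea}, the spaces $X$ and $X\vee S^m$, $m\neq n$, have cone-length greater than $k$. The other assertions were established after the statement.
\end{proof}

\section{Finite complexes and proof of the Main Theorem}\label{sec:finite}

\begin{quote}
We show that a finite dimensional rational space comes from a finite complex with the same bound on LS-category, and then conclude. The obstructions used here are a variant of the Hopf invariants of Berstein and Hilton \cite{BH}.
\end{quote}

Fix $k\geq 2$. Let $G(Y)\to Y$ be the $k$-th Ganea fibration of a space $Y$; see \cite[Chapter 1]{CLOT}. It is functorial in $Y$, and it has a section if, and only if, $\cat Y\leq k$. Its fibre $F(Y)$ is naturally equivalent to the join of $k+1$ copies of $\Omega Y$, that is, to $\Sigma^k(\Omega Y)^{\wedge(k+1)}$. If $Y$ is simply connected, $F(Y)$ is therefore $2k$-connected.

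Let $h$ be an $r$-connected map between simply connected spaces. Then $\Omega h$ is an $(r-1)$-connected map between connected spaces. By the K\"unneth formula, $F(h)$ is $(r+2k-1)$-connected. The same holds rationally. Since $k\geq 2$, we get:
\begin{equation}\label{eq:conn}
\text{if $h$ is (rationally) $r$-connected, then $F(h)$ is (rationally) $(r+2)$-connected.}
\end{equation}

\begin{proposition}\label{prop:finite}
Let $k\geq 2$, and let $X$ be a rational space of finite dimension with $\cat X\leq k$. There is a rational equivalence $K\to X$, where $K$ is a CW complex with $\cat K\leq k$ that has exactly $\dim H_r(X;\Q)$ cells in each dimension $r$.
\end{proposition}

\begin{proof}
Choose a section $\sigma$ of $G(X)\to X$. Let $f\colon K\to X$ be a pointed map, with $K$ simply connected. Define $P(f)$ as the space of pairs $(z,\gamma)$, where $z\in G(K)$ lies over a point $v\in K$, and $\gamma$ is a path from $G(f)(z)$ to $\sigma f(v)$ in the fibre over $f(v)$. The projection $P(f)\to K$ is a fibration. Its fibre $\Phi(f)$ is the homotopy fibre of $F(f)\colon F(K)\to F(X)$, and is simply connected. The construction is functorial for maps over $X$, and a section of $P(f)$ gives a section of $G(K)\to K$.

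By induction on $r\geq 1$, we build a map $f\colon K\to X$ and a section of $P(f)$ such that $K$ has dimension at most $r$, has the required number of cells in dimensions $\leq r$, and $H_i(f;\Q)$ is an isomorphism for $i\leq r$. For $r=1$, we take a point. The proposition is the case $r=\max(1,\dim X)$.

Assume that $f$ and the section are given for some $r$. The Hurewicz theorem and the homology sequence of the pair give
$$\pi_{r+1}(X,K)\otimes\Q\cong H_{r+1}(X,K;\Q)\cong H_{r+1}(X;\Q).$$
Choose finitely many elements of $\pi_{r+1}(X,K)$ that form a basis of this vector space, and attach the corresponding $(r+1)$-cells to $K$. We obtain $f'\colon K'\to X$, which is an isomorphism in rational homology up to degree $r+1$. The obstruction to extending the section of $P(f)$ to a section of $P(f')$ consists of one element $o_j\in\pi_r\Phi(f')$ for each new cell. By \eqref{eq:conn}, applied to $f'$, this group is a torsion group. Let $q\geq 1$ be an integer with $q\,o_j=0$ for all $j$.

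Precompose each characteristic map of a new cell with a pointed self-map of $(D^{r+1},S^r)$ of degree $q$. This defines a complex $K''\supset K$ and a map $h\colon K''\to K'$ that is the identity on $K$ and has degree $q$ on each new cell. The map $h$ is a rational equivalence; we set $f''=f'h$. By naturality, the obstructions for $P(f'')$ are sent to the elements $q\,o_j=0$ by
$$h_*\colon\pi_r\Phi(f'')\longrightarrow\pi_r\Phi(f').$$
The inclusions of $K$ in $K'$ and $K''$ are $r$-connected. By \eqref{eq:conn}, they induce isomorphisms from $\pi_r\Phi(f)$ to $\pi_r\Phi(f')$ and to $\pi_r\Phi(f'')$. So $h_*$ is an isomorphism, the obstructions for $P(f'')$ vanish, and the section extends over $K''$. This completes the induction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Assume (1). Then $k\geq 3$, because a rational space of LS-category 1 is a wedge of rational spheres, and one of LS-category 2 has cone-length 2 by \cite{FT}. Proposition~\ref{prop:range} gives $N\geq(2k+1)p-2$.

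Assume (2). Set $X=X_{k,p}$ if $N=(2k+1)p-2$, and $X=X_{k,p}\vee S^N$ otherwise. In the second case, $N>(k+1)p-1$. By \eqref{eq:dim} and Theorem~\ref{thm:example}, $X$ is $(p-1)$-connected of dimension $N$, with $\cat X=k$ and $\cl X=k+1$.

Finally, let $K$ be the complex that Proposition~\ref{prop:finite} associates with this space $X$. It is finite, of dimension $N$, and has no cell in dimensions $1,\dots,p-1$. Its rational cohomology contains a nonzero product of $k$ classes of positive degree, so $\cat K=k$. Theorem~\ref{thm:cornea} and Proposition~\ref{prop:takens} give
$$k+1=\cl X\leq\cl K\leq\cat K+1=k+1.\qedhere$$
\end{proof}

\begin{remark}\label{rem:recap}
Here are the degrees and differentials of the elements of Sections~\ref{sec:construction} and~\ref{sec:nonexistence}, with $n=(k+1)p-1$ and $b=b_1\cdots b_k$.
$$
\begin{array}{ll}
|a_i|=|b_i|=|c|=p, & da_i=db_i=dc=0,\\
|u|=kp-1,\quad |y|=|t|=n-1, & du=b,\quad dy=cu,\quad dt=\ov c\,\ov u-\lambda\ov\omega,\\
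|e|=|f|=|g|=2p-1, & de=\hat b_k\hat a_1,\quad df=\hat c\,\hat a_2,\quad dg=\hat a_1^2,\\
|\omega|=n,\quad |x|=|\zeta|=n+p-1, & d\omega=0,\quad dx=\hat c\,\omega,\quad d\zeta=0,\\
|\Theta|=(2k+1)p-2, & d\Theta=0.
\end{array}
$$
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} I.~Berstein and P.~J.~Hilton, \emph{Category and generalized Hopf invariants}, Illinois J. Math. \textbf{4} (1960), 437--451.

\bibitem{CP} M.~Clapp and D.~Puppe, \emph{Invariants of the Lusternik-Schnirelmann type and the topology of critical sets}, Trans. Amer. Math. Soc. \textbf{298} (1986), 603--620.

\bibitem{Cornea} O.~Cornea, \emph{There is just one rational cone-length}, Trans. Amer. Math. Soc. \textbf{344} (1994), 835--848.

\bibitem{CLOT} O.~Cornea, G.~Lupton, J.~Oprea and D.~Tanr\'e, \emph{Lusternik-Schnirelmann category}, Math. Surveys Monogr. 103, Amer. Math. Soc., 2003.

\bibitem{Dupont} N.~Dupont, \emph{A counterexample to the Lemaire-Sigrist conjecture}, Topology \textbf{38} (1999), 189--196.

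\bibitem{FH} Y.~F\'elix and S.~Halperin, \emph{Rational L.-S. category and its applications}, Trans. Amer. Math. Soc. \textbf{273} (1982), 1--37.

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem{FT} Y.~F\'elix and J.-C.~Thomas, \emph{Sur la structure des espaces de L.S. cat\'egorie deux}, Illinois J. Math. \textbf{30} (1986), 574--593.

\bibitem{Ganea} T.~Ganea, \emph{Lusternik-Schnirelmann category and strong category}, Illinois J. Math. \textbf{11} (1967), 417--427.

\bibitem{LS} J.-M.~Lemaire and F.~Sigrist, \emph{Sur les invariants d'homotopie rationnelle li\'es \`a la L.S. cat\'egorie}, Comment. Math. Helv. \textbf{56} (1981), 103--122.

\bibitem{PT} P.-E.~Parent and D.~Tanr\'e, \emph{Cone length and Lusternik-Schnirelmann category in rational homotopy}, arXiv:2510.12671 (2025).

\bibitem{Stanley} D.~Stanley, \emph{Spaces with Lusternik-Schnirelmann category $n$ and cone length $n+1$}, Topology \textbf{39} (2000), 985--1019.

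\bibitem{Sullivan} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\bibitem{Takens} F.~Takens, \emph{The Lusternik-Schnirelman categories of a product space}, Compositio Math. \textbf{22} (1970), 175--180.

\end{thebibliography}

\end{document}
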